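\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Td}{\mathcal{T}_1}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tmax}{t_{\mathrm{max}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\title{Concentration in positive Ricci curvature\\ from one step of the chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ollivier's Gaussian-then-exponential
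concentration theorem for the invariant distribution of a Markov chain
with positive Ricci curvature. A single step of the chain shows that the
Laplace transform of every centered $1$-Lipschitz function is controlled
by that of the local variance. When the local variance is itself
Lipschitz, the theorem follows from Jensen's inequality. Neither an
induction nor convergence to equilibrium is needed, and the constant $6$
of the original statement improves to $4$.
\end{abstract}

\section*{Introduction}

A Markov chain on a metric space has positive Ricci curvature, in the
sense of Ollivier~\cite{Oll07,Oll09}, if one step contracts the $L^1$
transportation distance. The central consequence of this property is a
concentration theorem of L\'evy--Gromov type (Theorem~32 in~\cite{Oll07},
Theorem~33 in~\cite{Oll09}): under the invariant distribution, Lipschitz
functions have Gaussian tails in an explicit window and exponential tails
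outside it. The chain need not be reversible, and the variance in the
Gaussian bound is an \emph{average} of local variances rather than their
supremum.

The original proof applies a one-step Laplace estimate $k$ times. Each
application adds a variance term to the test function. One therefore
builds a sequence of corrected functions $f_k$, bounds their Lipschitz
constants by induction, expands $f_k$ as a weighted sum of iterates of the
local variance, and finally lets $k\to\infty$, using convergence of the
chain to equilibrium.

Here the one-step estimate is applied once. Let $Z$ be the largest value
of $\E_\nu \e^{\lambda f}$ over all centered $1$-Lipschitz functions $f$,
where $\nu$ is the invariant distribution. Curvature at least $\kappa$
gives
\[
Z\leq(1-\kappa)Z+\kappa\,\E_\nu \e^{\frac23\lambda^2S}
\]
for small $\lambda$, where $S$ is the local variance divided by $\kappa$.
Thus $Z\leq\E_\nu \e^{\frac23\lambda^2S}$. If $S$ is Lipschitz, the
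right-hand side is in turn bounded by a constant times $Z^{1/3}$, and we
solve for $Z$. It only remains to know that $Z$ is finite. This is obvious
on a bounded space and takes a few lines in general, because the hypotheses
force $\nu$ to have bounded support.

\paragraph{Related work.} The iterative method goes back to Djellout,
Guillin and Wu (Proposition~2.10 in~\cite{DGW04}), who assume a Gaussian
bound for the transition measures that is uniform in the starting point.
With such uniform local bounds there are short proofs, by iteration or by
coupling; see~\cite{ELL17,LW19} and, for a recent extension,
\cite{Ped26}. They do not give the averaged variance. Joulin and
Ollivier~\cite{JO10} carry the induction with non-constant variance over
to empirical means, and Paulin~\cite{Pau16} extends the theorem to
multi-step curvature. For reversible chains there are other routes to
concentration~\cite{Cha05,Pau16,JMR19}, with bounds in terms of different
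local quantities.

The ingredients below are classical. The one-step estimate is
Bennett's~\cite{Ben62}, and a version of it is also the starting point of
Ollivier's proof. Integrating a drift inequality against $\nu$ and
absorbing one term is the usual Lyapunov argument. It is applied to a
single function of the distance to an origin in Section~5 of~\cite{Oll07}
and by Veysseire~\cite{Vey12}. Comparing the Laplace transform of a
function with that of a variance term, and then closing the inequality, is
familiar from the entropy method~\cite{BG99,BLM03}; a comparison of this
kind for moments, in the reversible case, is in~\cite{Pau16}. Our
contribution is to run the Lyapunov argument on the whole class of
Lipschitz functions at once. We have not seen the resulting inequality
(Proposition~\ref{prop:laplace}) elsewhere.

\paragraph{Notation.} We write $\E_\mu$ and $\Var_\mu$ for the mean and
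variance under a probability measure $\mu$, and $a_+$ for $\max(a,0)$.

\section{Definitions and statements}

\subsection{Ricci curvature}

Let $(X,d)$ be a Polish metric space. A \emph{random walk} on $X$ is a
measurable family $(m_x)_{x\in X}$ of probability measures with finite
first moments. Its averaging operator is $Mf(x):=\E_{m_x}f$. A probability
measure $\nu$ is \emph{invariant} if $\E_\nu Mf=\E_\nu f$ for all
measurable $f\geq0$, hence also for all $\nu$-integrable $f$. The
transportation distance $\Td(\mu,\mu')$ is the infimum of
$\int d(y,z)\,\dd\xi(y,z)$ over the couplings $\xi$ of $\mu$ and $\mu'$.

\begin{defi}[Ollivier]
The random walk has \emph{Ricci curvature at least $\kappa$}, where
$0<\kappa\leq1$, if for all $x,y\in X$
\[
\Td(m_x,m_y)\leq(1-\kappa)\,d(x,y).
\]
In this case we set
\[
\sigma_\infty:=\frac12\sup_x\diam\Supp m_x,
\qquad
D_x^2:=\frac1\kappa\sup\{\Var_{m_x}f,\ f\ 1\text{-Lipschitz}\}.
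\]
\end{defi}

In terms of the spread $\sigma(x)$ and the local dimension $n_x$
of~\cite{Oll07}, $D_x^2$ is $\sigma(x)^2/n_x\kappa$, by the definition of
$n_x$.

\emph{Throughout, the curvature is at least $\kappa>0$, $\sigma_\infty$ is
finite, and $\nu$ is an invariant probability measure.} (For
$\sigma_\infty=\infty$ the original theorem only bounds a probability
by~$1$.)

\subsection{Overview of the results}

Section~\ref{sec:basic} shows that $\nu$ has bounded support.
Proposition~\ref{prop:laplace} then compares Lipschitz functions with
$D_x^2$, with no regularity assumption on the latter. Ollivier's theorem
is deduced as Theorem~\ref{thm:main}. The same deduction, without rounding
the constants, gives a Bernstein inequality
(Corollary~\ref{cor:bernstein}). No result from the literature is used
beyond the inequalities of Jensen and Markov.

\section{Elementary properties}
\label{sec:basic}

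Let $f$ be $1$-Lipschitz. Integrating $|f(y)-f(z)|\leq d(y,z)$ against a
coupling of $m_x$ and $m_{x'}$ gives $|Mf(x)-Mf(x')|\leq\Td(m_x,m_{x'})$,
so that
\begin{equation}\label{eq:lip}
Mf\text{ is $(1-\kappa)$-Lipschitz.}
\end{equation}
Integrating the same inequality over $z$ against $m_x$ gives
\begin{equation}\label{eq:osc}
|f(y)-Mf(x)|\leq2\sigma_\infty\qquad\text{for }y\in\Supp m_x.
\end{equation}

The next lemma is a relative of the $L^1$ Bonnet--Myers theorem
of~\cite{Oll07}. It can be skipped when $X$ is bounded.

\begin{lem}\label{lem:bounded}
The measure $\nu$ is carried by a ball of finite radius $R$.
\end{lem}

\begin{proof}
Fix $o\in X$ and set $r:=d(o,\cdot)$ and
$R:=(Mr(o)+2\sigma_\infty)/\kappa$. For $y\in\Supp m_x$,
\eqref{eq:osc} and~\eqref{eq:lip} give
\[
r(y)\leq Mr(x)+2\sigma_\infty\leq(1-\kappa)\,r(x)+\kappa R,
\]
so $u:=(r-R)_+$ satisfies $u(y)\leq(1-\kappa)u(x)$. By invariance,
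$\E_\nu\arctan u\leq\E_\nu\arctan((1-\kappa)u)$. As $\arctan$ is bounded
and strictly increasing, $u=0$ almost everywhere.
\end{proof}

\section{Concentration results}

\subsection{Laplace transform of Lipschitz functions}

By the lemma, Lipschitz functions are $\nu$-integrable. Let $\F$ be the
set of $1$-Lipschitz functions with $\E_\nu f=0$. For $\lambda\geq0$ set
\[
Z(\lambda):=\sup_{f\in\F}\E_\nu \e^{\lambda f},
\qquad
\psi(\lambda):=\sum_{k\geq2}\frac{\lambda^k(2\sigma_\infty)^{k-2}}{k!}.
\]
Every $f\in\F$ satisfies $|f|\leq2R$ almost everywhere, so
$1\leq Z(\lambda)<\infty$. The value of $R$ plays no further role.

\begin{prop}\label{prop:laplace}
Let $S$ be a measurable function with $S(x)\geq D_x^2$ for all $x$. Then
for every $\lambda\geq0$,
\[
Z(\lambda)\leq\E_\nu \e^{\psi(\lambda)S}.
\]
\end{prop}

\begin{proof}
Write $Z=Z(\lambda)$ and $\psi=\psi(\lambda)$, and let $f\in\F$. The
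exponential series gives $\e^{\lambda v}\leq1+\lambda v+\psi v^2$ for
$|v|\leq2\sigma_\infty$. By~\eqref{eq:osc} we may take $v=f(y)-Mf(x)$ and
integrate over $y$ against $m_x$:
\[
(M\e^{\lambda f})(x)\leq \e^{\lambda Mf(x)}\,(1+\psi\Var_{m_x}f)
\leq \e^{\lambda Mf(x)+\kappa\psi S(x)}.
\]
The function $Mf$ has mean zero, so by~\eqref{eq:lip} it equals
$(1-\kappa)h$ for some $h\in\F$. By convexity of the exponential,
\[
M\e^{\lambda f}\leq(1-\kappa)\,\e^{\lambda h}+\kappa\,\e^{\psi S}.
\]
Integrating against the invariant measure $\nu$ and taking the supremum
over $f$ yields $Z\leq(1-\kappa)Z+\kappa\,\E_\nu \e^{\psi S}$. Since $Z$
is finite, this is the claim.
\end{proof}

\subsection{Gaussian concentration}

If $S$ is Lipschitz, then after centering and rescaling it is one of the
competitors in the supremum defining $Z$. This is all that is needed.

\begin{thm}\label{thm:main}
Consider a random walk with Ricci curvature at least $\kappa>0$, with
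$\sigma_\infty<\infty$, and with invariant distribution $\nu$. Let $S$ be
a $C$-Lipschitz function with $S(x)\geq D_x^2$ for all $x$, and set
\[
D^2:=\E_\nu S,\qquad K:=\max(2C,3\sigma_\infty),\qquad \tmax:=2D^2/K.
\]
Then every $1$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:mgf}
\E_\nu \e^{\lambda(f-\E_\nu f)}\leq \e^{\lambda^2D^2}
\qquad\text{for }0\leq\lambda\leq1/K,
\end{equation}
and consequently
\[
\nu(f\geq\E_\nu f+t)\leq
\begin{cases}
\exp\left(-\dfrac{t^2}{4D^2}\right)&\text{for }0\leq t\leq\tmax,\\[3ex]
\exp\left(-\dfrac{\tmax^2}{4D^2}-\dfrac{t-\tmax}{K}\right)
&\text{for }t\geq\tmax.
\end{cases}
\]
\end{thm}

If $D=0$, then~\eqref{eq:mgf} says that $f$ is almost everywhere constant,
so tail bounds are only stated for $D>0$. If $K=0$, read
$1/K=\tmax=\infty$.

\begin{rem}
The choice $S(x)=D_x^2$ gives Theorem~32 of~\cite{Oll07}, with the same
$\tmax$ and with $4D^2$ in place of $6D^2$. A general $S$ covers the
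extension to Lipschitz majorants noted there after the theorem. The
journal version~\cite{Oll09} has the constant $6$ and the wider window
$3D^2/K$. It also follows from~\eqref{eq:mgf}: taking
$\lambda=\min(t/3D^2,1/K)$ at the end of the proof gives that statement
with $9/2$ in place of~$6$.
\end{rem}

\begin{proof}[Proof of the theorem]
Let $0\leq\lambda\leq1/K$. Since $2\sigma_\infty\lambda\leq2/3$ and
$k!\geq2\cdot3^{k-2}$, we have
$\psi(\lambda)\leq\frac{\lambda^2}2\sum_{j\geq0}(2/9)^j\leq\frac23\lambda^2$.
Since $2C\lambda\leq1$, the function $g:=2\lambda(S-D^2)$ belongs to $\F$.
Proposition~\ref{prop:laplace} and Jensen's inequality give
\[
Z(\lambda)\leq\E_\nu \e^{\frac23\lambda^2S}
=\e^{\frac23\lambda^2D^2}\,\E_\nu \e^{\lambda g/3}
\leq \e^{\frac23\lambda^2D^2}\,Z(\lambda)^{1/3}.
\]
Hence $Z(\lambda)\leq \e^{\lambda^2D^2}$, which is~\eqref{eq:mgf}. By
Markov's inequality,
$\nu(f\geq\E_\nu f+t)\leq \e^{\lambda^2D^2-\lambda t}$. Take
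$\lambda=t/2D^2$ if $t\leq\tmax$, and $\lambda=1/K$ otherwise.
\end{proof}

\begin{rem}
The proof concerns the invariant distribution and uses
$\sigma_\infty<\infty$. The remarks in~\cite{Oll07} also describe variants
of the theorem for finite-time distributions and for unbounded
sub-Gaussian steps. We claim no simplification of these.
\end{rem}

\subsection{A Bernstein inequality and two examples}

The two regimes of the theorem can be merged into a single bound with a
better variance term.

\begin{cor}\label{cor:bernstein}
In the setting of Theorem~\ref{thm:main}, let
$c:=2\sigma_\infty/3+C/2$. Then for $0<\lambda<1/c$ and $t>0$,
\[
\ln Z(\lambda)\leq\frac{\lambda^2D^2}{2(1-c\lambda)},
\qquad
\nu(f\geq\E_\nu f+t)\leq\exp\left(-\frac{t^2}{2(D^2+ct)}\right).
\]
\end{cor}

\begin{proof}
Using $k!\geq2\cdot3^{k-2}$ again,
$\psi(\lambda)\leq a:=\lambda^2/(2-4\sigma_\infty\lambda/3)$. The
condition $c\lambda<1$ gives $\theta:=Ca/\lambda<1$, and
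$a(S-D^2)=\theta\lambda g$ for some $g\in\F$. As above,
$Z(\lambda)\leq \e^{aD^2}Z(\lambda)^\theta$. So
$\ln Z(\lambda)\leq aD^2/(1-\theta)$, which is the first bound. For the
second, apply Markov's inequality with $\lambda=t/(D^2+ct)$.
\end{proof}

\paragraph{Independent sampling.} Let $\nu$ have bounded support and let
$m_x=\nu$ for all $x$. Then $\kappa=1$, and we may take $C=0$ and
$D^2=\sup_{f\in\F}\Var_\nu f$. For each $f\in\F$ we have
$\ln\E_\nu \e^{\lambda f}=\frac12\lambda^2\Var_\nu f+O(\lambda^3)$ as
$\lambda\to0$. So the leading term $\lambda^2D^2/2$ in the corollary
cannot be reduced by a universal factor.

\paragraph{Discrete cube.} The lazy simple random walk on $\{0,1\}^N$ has
$\kappa=1/N$ (Example~8 in~\cite{Oll07}) and $\sigma_\infty\leq1$. It
moves with probability $1/2$, so $\Var_{m_x}f\leq1/2$ for $1$-Lipschitz
$f$, and we may take $S=N/2$ and $C=0$. The corollary bounds the tails by
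$\exp(-t^2/(N+4t/3))$. For $t\ll N$, the exponent is asymptotically half
that of the classical bound $\exp(-2t^2/N)$.

\end{document}
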